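# Quantitative Language Automata with Aggregator Alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantitative language automaton (QLA) assigns a value to a system by aggregating the values of its traces. We study limit-average QLAs that read several traces at once and nest the aggregators Inf, Sup and 𝔼 in any order. In general, a single alternation makes their evaluation undecidable. We call a deterministic automaton *tail* if changing finitely many letters never changes its value. We prove that tail automata are closed under Inf and Sup over strongly connected systems. Their values are therefore rational and computable at every alternation depth, also with expectations outermost. This fragment is maximal: up to a bonus determined by a bounded prefix, adding any other deterministic automaton and closing under linear combinations and substitutions makes evaluation undecidable. Neither the condition on systems nor the position of the expectations can be relaxed. Without these two restrictions, the value remains computable to any precision. Finally, we classify nonemptiness and universality by aggregator prefix. We also show that the best value of a tail Inf Sup property over all languages is computable to any precision, although satisfiability of the corresponding boolean hyperproperties is undecidable.

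## 1. Introduction

Boolean hyperproperties [2] owe much of their expressive power to quantifier alternation. Generalized noninterference, for instance, says that for all traces $x$ and $y$, some trace combines the secrets of $x$ with the observations of $y$. For finite-state systems, such properties can be checked at every alternation depth, because $\omega$-regular languages are closed under projection and complement [3].

Henzinger, Kebis, Mazzocchi and Saraç [1] introduced quantitative language automata to measure systems instead of classifying them. Their automata read one trace at a time. They name two directions for further work: general aggregator alternation, and decidable expressive fragments. For limit averages these goals appear to conflict. Nesting Inf and Sup once expresses universality of nondeterministic limit-average automata, which is undecidable [5]. Nesting Sup and 𝔼 expresses the top value of a probabilistic automaton, which cannot even be approximated [7].

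Both obstacles use automata that can remember a single event forever. We show that forbidding this gives a class closed under projection and negation, and that essentially no larger class of deterministic automata is decidable. Table 1 lists the results.

| Automata | Generators | Prefix | Evaluation |
|---|---|---|---|
| tail | ergodic | in $\mathbb E^*\{\mathsf{Inf},\mathsf{Sup}\}^*$ | rational and computable (Thm. 5.3) |
| tail | ergodic | any other | undecidable (Thm. 5.5) |
| tail | arbitrary | Inf Sup Inf | undecidable (Cor. 5.7) |
| tail | arbitrary | any | approximable (Thm. 5.10) |
| fragment of any automaton that is not almost tail | ergodic | Inf Sup Inf | undecidable (Thm. 5.8) |

| Run aggregator | Prefix over $\{\mathsf{Inf},\mathsf{Sup}\}$ | $\ge$-Nonemptiness of tail QLAs |
|---|---|---|
| LimSupAvg | any | decidable (Thm. 6.1) |
| LimInfAvg | in $\mathsf{Sup}^*\mathsf{Inf}^*$ | decidable (Thm. 6.2) |
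| LimInfAvg | any other | undecidable (Thm. 6.2) |
| LimInfAvg | in $\mathsf{Sup}^*\,\mathsf{Inf}\,\mathsf{Sup}^*$ | top value approximable (Thm. 6.3) |

*Table 1. Evaluation is stated for LimInfAvg. The results for LimSupAvg and for universality are dual.*

**Contribution and Overview.** Section 2 defines the model, Section 3 gives examples, and Section 4 states the problems. Section 5 treats evaluation and Section 6 treats nonemptiness and universality. There are three main technical steps.

First, the weight function of a tail automaton is additive up to a bounded error. All three aggregators preserve this property and commute with the limit average. For Inf and Sup the result is again a deterministic automaton, so the construction can be iterated.

Second, for the converse, we analyze pairs of runs. An automaton that is not almost tail can either select one of two averages irrevocably, or detect a single violation of a constraint. Each ability yields undecidability.

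Third, for approximation, we replace traces by their block frequencies. For evaluation this reduces the problem to $\omega$-regular languages. For nonemptiness it gives an approximate finite-model property.

We do not address the discounted-sum problems left open in [1], and we leave open whether the top value is approximable for all prefixes.

**Related Work.** Limit-average automata are due to [4]. Mean-payoff automaton expressions [6] form a decidable class closed under pointwise operations, but they have no projection.

The closest positive results compute a single sup-inf distance. Benedikt, Puppis and Riveros [9] show that the per-character repair cost between regular languages is rational. Meyerovitch and Young [8] show the same for the covering radius of a primitive sofic shift. Fisman and Meirom [13] study related distances between languages. Determinization by storing bounded gaps, and the cycle criterion of Proposition 2.1, are classical ideas [10, 11]. What is new here is closure under arbitrary alternation, together with the converse.

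For ergodic blind games, the value is approximable but exactly undecidable [12]. Theorem 5.5 is in the same spirit and uses the same source problem. Ahmadian and Torfah [14] verify quantitative hyperproperties statistically. HyperLTL satisfiability is undecidable once a universal quantifier precedes an existential one [15], and is $\Sigma^1_1$-complete in general [16].

## 2. Definitional Framework

We write $w[n]$ for the prefix of $w$ of length $n$. A tuple of words of equal length is identified with a word over the product alphabet, whose components we call *tracks*. The empirical distribution of the letters of a finite word $u$ is $\mathrm{freq}(u)$. Distances between distributions are in the $\ell_1$ norm.

### 2.1 Tail Automata

A *word automaton* $\mathcal A$ is a complete deterministic transition system with states $Q$ and rational weights in $[-W,W]$. Let $\delta(u)$ be the state reached on $u$, and $S(u)$ the total weight collected. Unless stated otherwise, the run aggregator is LimInfAvg:
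$$\mathcal A(w)=\widehat S(w):=\liminf_{n\to\infty} S(w[n])/n .$$
We use the notation $\widehat S$ for any real function $S$ on finite words. The automaton is **tail** if $\mathcal A(w)=\mathcal A(w')$ whenever $w$ and $w'$ differ in finitely many positions.

The *pair graph* of $\mathcal A$ has as vertices the pairs $(\delta(u),\delta(u'))$ with $|u|=|u'|$. An edge labeled $a$ advances both states by $a$. Its weight is the weight of the first transition minus that of the second.

**Proposition 2.1.** *Consider a word automaton $\mathcal A$. The following are equivalent, and decidable in polynomial time.*

1. *$\mathcal A$ is tail.*
2. *Every cycle of the pair graph has weight $0$.*
3. *For some $C$, all words $u,u',v$ with $|u|=|u'|$ satisfy $|S(uv)-S(u)-S(u'v)+S(u')|\le C$.*

*Proof.* A cycle labeled $v$ at $(\delta(u),\delta(u'))$ has mean weight $\mathcal A(uv^\omega)-\mathcal A(u'v^\omega)$, so (1) implies (2). The expression in (3) is the weight of a path in the pair graph. Removing cycles shows that (2) implies (3) with $C=2W|Q|^2$. Clearly (3) implies (1). Condition (2) is checked by searching for positive and negative cycles. ∎

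A function $S:\Sigma^*\to\mathbb R$ is a *quasimorphism with constant $C$* if for all words $u,v$ and letters $a$,
$$|S(uv)-S(u)-S(v)|\le C\qquad\text{and}\qquad |S(a)|\le C .$$
Then $|S(u)|\le 2C|u|$ for nonempty $u$. Splitting a word around one letter also gives:
$$\text{changing one letter changes } S \text{ by at most } 6C. \tag{1}$$

### 2.2 Language Generators

A *generator* is either a nondeterministic Büchi automaton with accepting transitions and nonempty language, or a finite Markov chain whose transitions carry letters and rational probabilities. Both have one initial state. A generator is **ergodic** if its graph is strongly connected. A graph is *primitive with exponent $r$* if any two states are joined by a path of length exactly $r$.

**Proposition 2.2.** *Consider a tail automaton and finitely many generators. One can compute $P$ such that, when blocks of $P$ letters are treated as single letters:*

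1. *the automaton is equivalent to one whose weight function is a quasimorphism, with a computable constant;*
2. *every strongly connected component of a generator that contains a cycle is primitive, and the reachable part of every ergodic generator is a single such component.*

*Proof.* Fix a letter $a$ and $t\geq1$ with $\delta(a^t)=\delta(a^{2t})$. Make $\delta(a^t)$ the initial state, and let $S'$ be the new weight function. If $t$ divides $|u|$, then Proposition 2.1(3), applied to $a^tu$ and $a^{t+|u|}$, gives $|S'(uv)-S'(u)-S'(v)|\le C$. For $|u|=t$ we obtain
$$\mathcal A(uw)=\mathcal A(a^tw)=\widehat{S'}(w)=\widehat{S'}(uw),$$
so the new automaton is equivalent to $\mathcal A$.

Let $P$ be a common multiple of $t$ and of the periods of all components. Give each block its total weight divided by $P$. A block transition of a Büchi automaton is accepting if it contains an accepting transition. Item 2 is the usual decomposition into cyclic classes. ∎

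### 2.3 Alternating Language Automata

An *alternating QLA* $\mathbb A=(h_1\cdots h_k,\mathcal A)$ consists of a word automaton with $k$ tracks and a *prefix* of aggregators $h_i\in\{\mathsf{Inf},\mathsf{Sup},\mathbb E\}$. It is tail if $\mathcal A$ is. Its input consists of generators $G_1,\dots,G_k$, where $G_i$ is a Markov chain exactly when $h_i=\mathbb E$. Its value is $F_0$, where
$$F_k=\mathcal A,\qquad F_{i-1}(x_1,\dots,x_{i-1})=\mathop{h_i}_{x_i\sim G_i}F_i(x_1,\dots,x_i).$$
Formally, 𝔼 denotes outer expectation. Our proofs show that the integrands are measurable for tail automata.

Negating all weights preserves the tail property. It exchanges Inf with Sup and LimInfAvg with LimSupAvg. Every result therefore has a dual.

## 3. Applications of Alternation

An automaton is tail if its weight depends only on a bounded window of letters. It is also tail if it scores each transaction by a regular condition and resets when the transaction ends.

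**Noninterference.** Let each letter have a secret part and a public part. Give $(x,y,z)$ one unit of weight whenever the secret parts of $x$ and $z$ differ, and one whenever the public parts of $y$ and $z$ differ. The prefix Sup Sup Inf measures how often the best explanation $z$ must fail.

**Implementation Distance.** Give $(x,y)$ weight $1$ where the two traces differ. Let $x$ range over $\{0,1\}^\omega$, and $y$ over the words without two consecutive ones. The prefix Sup Inf gives the worst-case repair rate $1/2$. For uniformly random $x$, the prefix 𝔼 Inf gives $\sum_{\ell\ge1}\lfloor \ell/2\rfloor2^{-\ell-2}=1/6$.

**Robust Planning.** Let $x$ be a plan, $y$ a disturbance, and $z$ a recovery chosen with knowledge of both. Reward each transaction that meets a regular requirement. The prefix Sup Inf Sup gives the throughput that the best plan guarantees.

## 4. Problems on Alternating Language Automata

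*Evaluation* takes a QLA, its generators and a rational number, and asks whether the value is below, equal to, or above that number. A value is *approximable* if an algorithm computes it within any given rational error.

For the other problems, the prefix is over $\{\mathsf{Inf},\mathsf{Sup}\}$ and all variables range over one nonempty language $L\subseteq\Sigma^\omega$. We write $\mathbb A(L)$ for the value and put $\top_{\mathbb A}=\sup_L\mathbb A(L)$. Given a rational $t$, *$\ge$-nonemptiness* asks whether $\mathbb A(L)\ge t$ for some $L$. Its complement is dual to *$>$-universality*, which asks whether $\mathbb A(L)>t$ for all $L$.

Our reductions use the following undecidable problems.

- **(U1)** Given a probabilistic finite automaton with rational probabilities, is some word accepted with probability greater than $1/2$? [18]
- **(U2)** Given a complete nondeterministic automaton with weights in $\{-1,0,1\}$, does every finite word have a run of total weight at most $0$? [17]
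- **(U3)** Given a complete nondeterministic LimInfAvg automaton, is the supremum of its run values at least $0$ on every infinite word? [5]
- **(U4)** Given a finite set of Wang tiles, does it tile the plane? [20]

## 5. Solving Evaluation

We first give the exact algorithm, then show that none of its assumptions can be dropped, and finally turn to approximation.

### 5.1 Exact Evaluation

Let $S$ be a quasimorphism on two tracks, let $G$ be a primitive generator for the second track, and let $h$ be an aggregator. Define $S^h(u)$ as the minimum, maximum or expectation, according to $h$, of $S(u,y)$ over the paths $y$ of length $|u|$ from the initial state of $G$. The first lemma moves the aggregator inside the limit.

**Lemma 5.1.** *The function $S^h$ is a quasimorphism with a computable constant. For every infinite word $x$,*
$$\mathop{h}_{y\sim G}\widehat S(x,y)=\widehat{S^h}(x).$$

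*Proof.* Let $r$ be an exponent of $G$. Define $S^h_s$ like $S^h$, but starting from state $s$. We claim that $|S^h_s-S^h|\le B$ for a computable $B$.

For Inf and Sup, a path can be given any other start by changing its first $r$ transitions. By (1), $B=6Cr$ suffices. For 𝔼, run two copies of the chain independently until they meet, and together afterwards. They meet within $r$ steps with a computable probability $p>0$. The expected number of differing letters is thus at most $r/p$, and $B=6Cr/p$ suffices.

Splitting each path after $|u|$ steps now gives
$$|S^h(uv)-S^h(u)-S^h(v)|\le C+B, \tag{2}$$
and $|S^h(a)|\le C$ for letters. So $S^h$ is a quasimorphism.

Factor $x=x^1x^2\cdots$ with $|x^i|=i$, and factor any $y$ in the same way. A prefix of length $n$ consists of $m=O(\sqrt n)$ complete factors and $O(\sqrt n)$ further letters. Hence
$$S((x,y)[n])=\sum_{i\le m}S(x^i,y^i)+O(\sqrt n),\qquad S^h(x[n])=\sum_{i\le m}S^h(x^i)+O(\sqrt n). \tag{3}$$

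For Sup, every $y$ in the language satisfies $S((x,y)[n])\le S^h(x[n])$. Conversely, take an optimal path for each factor $x^i$. For all large $i$, replace its first $2r+1$ transitions so that it continues the previous factor and uses an accepting transition. Starting with any path for the small $i$, this gives an accepting run. By (1) and (3), its word $y$ satisfies $S((x,y)[n])=S^h(x[n])+O(\sqrt n)$. The case of Inf is symmetric.

For 𝔼, the expectation of $S(x^i,y^i)$ given the earlier transitions is within $B$ of $S^h(x^i)$. The deviations from these conditional expectations are martingale differences of size $O(i)$. Since $\sum_i i^2/i^4<\infty$, the martingale strong law shows that their sum up to $m$ is almost surely $o(m^2)=o(n)$. By (3), $\widehat S(x,y)=\widehat{S^h}(x)$ almost surely. ∎

For Inf and Sup, a path that falls far behind the optimum can never catch up. This allows determinization.

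**Lemma 5.2.** *Suppose that $S$ is the weight function of a word automaton and $h\in\{\mathsf{Inf},\mathsf{Sup}\}$. Then one can construct a word automaton with weight function $S^h$.*

*Proof.* By symmetry, let $h=\mathsf{Sup}$. Scale the weights to integers, and take $B$ and $C$ to be integers. Put $D=2(C+B)$. The *gap* of a path $y$ on $u$ is $S^h(u)-S(u,y)$. Call the path *good* if all its prefixes have gap at most $D$.

Every optimal path is good. Indeed, let $y_1y_2$ be optimal on $uv$, with $|y_1|=|u|$. By (2),
$$S^h(u)+S^h(v)-(C+B)\le S^h(uv)\le S(u,y_1)+S^h(v)+B+C .$$

After reading $u$, the new automaton stores one entry for each pair of a state of the old automaton and a state of $G$. The entry is the least gap of a good path ending in that pair, or $\infty$ if there is none. It lies in $\{0,\dots,D,\infty\}$.

An optimal path on $ua$ extends a good path on $u$. Therefore $S^h(ua)-S^h(u)$ is the maximum, over finite entries and their outgoing $a$-transitions, of the transition weight minus the entry. We emit this number as the weight. The new gaps are computed from the same data, and those above $D$ are discarded. ∎

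**Theorem 5.3.** *Consider a tail QLA with a prefix in $\mathbb E^*\{\mathsf{Inf},\mathsf{Sup}\}^*$ and ergodic generators. Its value is rational and computable.*

*Proof.* Apply Proposition 2.2. Then eliminate the aggregators Inf and Sup from the inside out. By Lemmas 5.1 and 5.2, each intermediate function $F_i$ is given by a word automaton whose weight function is a quasimorphism.

What remains is the expected value of a deterministic automaton on independent Markov chains. Their product is a finite weighted Markov chain, whose expected mean payoff is rational and computable by linear algebra. If there is no 𝔼, the remaining automaton has one letter, and its value is the mean of its reachable cycle. ∎

Each elimination costs one exponential. As in the boolean case, some such growth is unavoidable.

**Proposition 5.4.** *The evaluation problem of Theorem 5.3 is not elementary.*

*Proof.* Satisfiability of monadic second-order logic on finite words is not elementary [19]. Write a sentence in prenex form with set variables only, and turn its matrix into a deterministic finite automaton of exponential size.

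Use an outermost Sup track to supply a sequence of words separated by $\#$. Use one further track per variable, with Sup for $\exists$ and Inf for $\forall$. All tracks are unconstrained. At each $\#$, pay $1$ if the matrix accepts the preceding block, and reset. This automaton is tail.

If $u$ is a model, the trace $(u\#)^\omega$ gives a positive value. If there is no model, the Inf variables can falsify the matrix in every block, and the value is $0$. ∎

### 5.2 Limits of Exact Evaluation

**QLAs with Inner Expectations.** Transactions are expressive enough to run a probabilistic automaton.

**Theorem 5.5.** *Consider a prefix outside $\mathbb E^*\{\mathsf{Inf},\mathsf{Sup}\}^*$. Evaluation of tail QLAs with this prefix on ergodic generators is undecidable.*

*Proof.* The prefix has an Inf or a Sup before an 𝔼, and all other tracks can be ignored. Take an instance of (U1). Using a common denominator, present it as a deterministic automaton that reads an input letter together with a uniformly random letter.

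Let $x$ be an arbitrary sequence of input letters and separators $\#$, and let $y$ supply the random letters. At each $\#$, pay $1$ if the current state accepts and $-1$ otherwise, and then reset. All other weights are $0$. This automaton is tail.

For fixed $x$, the payments are independent and bounded, so their sum is almost surely within $o(n)$ of its mean. If $u$ is accepted with probability above $1/2$, then $x=(u\#)^\omega$ has positive value. Otherwise no payment has positive mean, and the value under Sup 𝔼 is $0$. For Inf 𝔼, negate the weights. ∎

**QLAs with Nonergodic Generators.** Given a complete nondeterministic weighted automaton $\mathcal N$, remove its unreachable states. From every state, add a *reset* to the initial state, with label $\#$ and weight $0$. Let $G_{\mathcal N}$ generate the transition sequences of the infinite paths from the initial state. This generator is ergodic.

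For an input letter $a$ and a transition $t$, let $e(a,t)$ be $1$ if the label of $t$ differs from $a$, and $0$ otherwise. Let $g(a,t)$ be the weight of $t$. Write $\bar e$ and $\bar g$ for the upper limit averages of $e$ and $g$.

**Lemma 5.6.** *It is undecidable whether*
$$\inf_x\ \sup_{y\sim G_{\mathcal N}}\ \min\{-\bar e(x,y),\,-\bar g(x,y)\}=0,$$
*where $x$ ranges over all infinite words of input letters and separators.*

*Proof.* Let $\mathcal N$ be an instance of (U2). The displayed value is always at most $0$.

Suppose every word has a run of weight at most $0$. Given $x$, let $y$ reset at every $\#$ and at every square position. Between resets, let it follow a run of weight at most $0$. Mismatches occur only at squares, and the total weight up to position $n$ is at most $O(\sqrt n)$. Hence the value is $0$.

Suppose instead that every run on $u$ has weight at least $1$. Put $\ell=|u|+1$ and $x=(u\#)^\omega$, and consider any $y$. If a block $u\#$ and the position before it have no mismatch, then the block has weight at least $1$. Every other block has weight at least $1-\ell$, and each mismatch spoils at most two blocks. Thus $\bar g+2\ell\,\bar e\ge1/\ell$. The value is at most $-1/(\ell(2\ell+1))$. ∎

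**Corollary 5.7.** *Evaluation of tail QLAs with prefix Inf Sup Inf on arbitrary generators is undecidable.*

*Proof.* Let a third variable $z$ range over $\{0^\omega,1^\omega\}$. Use weight $-e$ where $z$ has letter $0$, and weight $-g$ where it has letter $1$. The value is the one in Lemma 5.6. ∎

**QLAs with Nontail Automata.** Call $\mathcal A$ **almost tail** if
$$\mathcal A(w)=b(w[n_0])+\mathcal T(w)$$
for some $n_0$, some rational-valued function $b$, and some tail automaton $\mathcal T$.

A *substitution* maps $a_0a_1a_2\cdots$ to $\alpha(a_0)\beta(a_1)\beta(a_2)\cdots$. Here all words $\alpha(a)$ have the same length, and all words $\beta(a)$ have the same positive length. The corresponding *instance* of $\mathcal A$ collects, on each letter, the weight that $\mathcal A$ collects on the image of that letter. A *linear combination* of automata is their product, with the weights combined using rational coefficients.

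The *fragment of $\mathcal A$* consists of all linear combinations of tail automata and instances of $\mathcal A$. By Proposition 2.1(3), these operations alone never lead out of the tail automata.

**Theorem 5.8.** *Consider a word automaton $\mathcal A$.*

1. *If $\mathcal A$ is almost tail, then Theorem 5.3 holds for its whole fragment.*
2. *Otherwise, evaluation for its fragment is undecidable, already for the prefix Inf Sup Inf on ergodic generators.*

*Proof.* **Item 1.** An automaton is almost tail exactly when
$$S(w[n])=n\,b(w[n_0])+S_0(w[n])+O(1)$$
for some $S_0$ that satisfies Proposition 2.1(3). This form is preserved by substitutions and linear combinations.

Given such an automaton, we find the decomposition by search. For a fixed letter $a$ and $n_0=0,1,\dots$, put $b(u)=\mathcal A(ua^\omega)$, subtract $b$ from all weights after position $n_0$, and test whether the result is tail.

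An ergodic Büchi generator can change any of its words in finitely many positions so that it starts with any prescribed possible prefix. Each Inf or Sup therefore optimizes the prefix term and the tail term independently. Expectation is linear. The value is thus the sum of a finite computation on $b$ and the value for $\mathcal T$.

**Item 2.** Call a vertex of the pair graph *uniform* if all cycles reachable from it have the same mean, which we call its *drift*. If $(\delta(u),\delta(u'))$ is uniform with drift $d$, then every path of length $n$ from it has weight $dn+O(1)$. In particular, $\mathcal A(uw)-\mathcal A(u'w)=d$ for all $w$.

*Claim. If every vertex on a cycle is uniform, then $\mathcal A$ is almost tail.*

Put $K=|Q|^2$. Every path of length $K$ meets a vertex on a cycle. Hence, whenever $|u|=|u'|$ and $|z|\ge K$,
$$\mathcal A(uzw)-\mathcal A(u'zw)\ \text{ does not depend on } w. \tag{4}$$

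Suppose $\delta(u_1)$ lies on a cycle labeled $c$. Let $f$ be any word that ends in $c^K$ and has length divisible by $|c|$. Comparing $f$ with the power of $c$ of the same length, (4) gives a constant $d$ with $\mathcal A(u_1fw)=\mathcal A(u_1w)+d$ for all $w$. Iterating gives $\mathcal A(u_1f^nw)=\mathcal A(u_1w)+nd$. Since $\mathcal A$ is bounded, $d=0$.

Now let $|u|\ge|Q|$. Then $u=u_1u_2$ for some such $u_1$. Given letters $a,a'$ and a word $z$ of length $K$, extend $u_2az$ and $u_2a'z$ by a common suffix to two words of the above form $f$. It follows that $\mathcal A(uazw)=\mathcal A(ua'zw)$ for one $w$, and by (4) for all $w$. So changing a letter after the first $|Q|$ letters never changes the value.

Fix a letter $a$, and put $b(u)=\mathcal A(ua^\omega)$ for $|u|=|Q|$. Replacing the first $K$ letters of $w$ by $a^K$ and using (4) gives
$$\mathcal A(uw)-\mathcal A(u'w)=b(u)-b(u')$$
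for all $u,u'$ of length $|Q|$. Thus $\mathcal A(w)-b(w[|Q|])$ is tail, which proves the claim.

By the claim, some strongly connected component of the pair graph contains a cycle and is not uniform. Choose such a component $Z$ from which no other such component is reachable. Fix a vertex $(\delta(u),\delta(u'))\in Z$ with $|u|=|u'|$. There are two cases.

*Case A: $Z$ contains cycles with different means.* Then there are closed walks $c_0,c_1$ at this vertex with equal lengths and different weights $d_0\ne d_1$. Use the tracks $x,y$ of Lemma 5.6 and an unconstrained binary track $z$. Let $\mu$ be the first letter of $z$.

For a $\{0,1\}$-valued function $\chi$ on letters, take two instances of $\mathcal A$ with $\beta(a)=c_{\chi(a)}$. In the first, $\alpha$ is always $u$. In the second, $\alpha$ is $u$ if $\mu=0$ and $u'$ if $\mu=1$. From the second step on, their difference has weight $\mu\,d_{\chi(a)}$.

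Subtract the same construction for $\chi=0$ and divide by $d_1-d_0$. This gives weight $\mu\chi(a)$. By linearity, the fragment contains an automaton whose weight from the second step on is $-e+\mu(e-g)$. Its value under Inf Sup Inf is the value in Lemma 5.6.

*Case B: all cycles in $Z$ have the same mean $d_0$.* Then some reachable cycle outside $Z$ has mean $d_1\ne d_0$. Its vertices are uniform by the choice of $Z$. Let $c_0$ be a closed walk at our vertex, and let $c_1$ lead from our vertex to that cycle. By repeating $c_0$ and extending $c_1$, we give both the same length $\ell$.

Take an instance $\mathcal N$ of (U3), with weights in $[-M,M]$. Let $x$ range over its input words and $y$ over $G_{\mathcal N}$. Form two instances of $\mathcal A$ with $\beta(a)=c_{e(a)}$, one with $\alpha(a)=u\,c_{e(a)}$ and one with $\alpha(a)=u'c_{e(a)}$. The running average of their difference converges to $\ell d_0$ if there is no mismatch. It converges to $\ell d_1$ if there is at least one.

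Subtract $\ell d_0$ and rescale, so that these limits become $0$ and $-2M-1$. Then add the weight $g$. The words $y$ without mismatch are exactly the runs of $\mathcal N$ on $x$, and any other $y$ scores less than every run. The value under Inf Sup is therefore nonnegative exactly when $\mathcal N$ is a positive instance of (U3). ∎

### 5.3 Approximate Evaluation

The undecidability in Theorem 5.5 and Corollary 5.7 concerns only the exact value. We first record a rounding fact.

**Lemma 5.9.** *Consider a distribution $\nu$ on a finite set $X\times Y$ and a word $x\in X^D$. There is $y\in Y^D$ with*
$$\|\mathrm{freq}(x,y)-\nu\|\le\|\mathrm{freq}(x)-\nu_X\|+|X||Y|/D .$$

*Proof.* Distribute the occurrences of each $a\in X$ according to $\nu(\cdot\mid a)$, chosen arbitrarily if $\nu_X(a)=0$. Before rounding, the distance to $\nu$ equals $\|\mathrm{freq}(x)-\nu_X\|$. Rounding changes each count by less than one. ∎

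A nonergodic generator eventually commits to one component, and the best choice may depend on the earlier traces in a nonlinear way. We handle this by recording frequencies in windows of geometrically growing length.

**Theorem 5.10.** *Consider a tail QLA with any prefix and arbitrary generators. Its value is approximable.*

*Proof.* Apply Proposition 2.2. The *modes* of a Büchi generator are its reachable components that contain an accepting transition. The modes of a Markov chain are its reachable bottom components. Let $r$ be a common exponent of all modes.

By (1), the difference $|F_k(w)-F_k(w')|$ is at most $6C$ times the upper density of the positions where $w$ and $w'$ differ. Every $F_i$ inherits this bound.

Fix parameters $N,R,D\in\mathbb N$ and a rational $\eta\in(0,1)$. Put $\theta=1-\eta$ and $\kappa=|\Sigma|^N/D$, where $\Sigma$ is the alphabet of all tracks. Cut words into *cells* of length $N$. Let $\pi_j(w)$ be the frequency distribution of the cells of $w$ with indices in $I_j=[\lceil\theta^{-j}\rceil,\lceil\theta^{-j-1}\rceil)$.

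A *sketch* is an infinite word $\rho=\rho_0\rho_1\cdots$ whose letters are sequences of $D$ cells. Put
$$\mathrm{dist}(w,\rho)=\limsup_j\|\pi_j(w)-\mathrm{freq}(\rho_j)\| .$$
We construct functions $\widetilde F_i$ on sketches with $i$ tracks. Each takes finitely many rational values and has effectively $\omega$-regular level sets. They satisfy
$$|F_i(w)-\widetilde F_i(\rho)|\le 2C\,\mathrm{dist}(w,\rho)+O(1/N+\eta+\theta^R+\kappa), \tag{5}$$
where the implied constant is computable and independent of the parameters.

*Base case.* Give a cell $u$ the cost $c(u)=S(u)/N$, so that $|c|\le2C$. Extend $c$ linearly to distributions. The lower limit average of the cell costs is within $C/N$ of $F_k$. Its running average at the end of $I_j$ is
$$\sum_{l\le j}\eta\,\theta^l c(\pi_{j-l})+o(1),$$
and this running average varies by $O(\eta)$ within a window. So (5) holds for
$$\widetilde F_k(\rho)=\liminf_j\sum_{l<R}\eta\,\theta^l\,c(\mathrm{freq}(\rho_{j-l})) .$$
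The sum depends on only $R$ letters, so the level sets are $\omega$-regular.

*Inf and Sup.* Let $\Lambda_m$ be the set of cells that label paths in mode $m$. Let $\widetilde F_{i-1}(\rho)$ be the minimum or maximum of $\widetilde F_i(\rho,\sigma)$ over all modes $m$ and all sketches $\sigma$ with cells in $\Lambda_m$. Projection and complement preserve $\omega$-regularity.

Every word $y$ of $G_i$ eventually has all its cells in one $\Lambda_m$. Lemma 5.9, applied in each window, gives such a sketch $\sigma$ with
$$\mathrm{dist}((w,y),(\rho,\sigma))\le\mathrm{dist}(w,\rho)+\kappa .$$
Conversely, given $\sigma$, the same lemma yields a word $y$ with cells in $\Lambda_m$ that satisfies this bound. Changing a finite prefix and at most $2r+1$ letters per cell turns $y$ into a word of $G_i$. This changes $F_i$ by $O(1/N)$. Hence (5) passes to $i-1$.

*Expectation.* Let $p_m$ be the probability of reaching mode $m$, and let $\lambda_m$ be its stationary distribution on cells. For each letter $\rho_j$, use Lemma 5.9 to fix a sequence of $D$ cells whose joint frequency with $\rho_j$ is within $\kappa$ of $\mathrm{freq}(\rho_j)\times\lambda_m$. This defines a letter-to-letter map $\sigma_m$. Put
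$$\widetilde F_{i-1}(\rho)=\sum_m p_m\widetilde F_i(\rho,\sigma_m(\rho)).$$

In a primitive chain, correlations decay geometrically. For fixed $w$, each joint frequency in $I_j$ therefore has mean-square error $O(1/|I_j|)$, which is summable. So $\pi_j(w,y)-\pi_j(w)\times\lambda_m$ tends to $0$ for almost every $y$ that reaches $m$. This gives (5) for $i-1$. It also shows that $F_i(w,\cdot)$ is almost surely within arbitrarily small error of a function of the mode, and hence is measurable.

Finally, $\widetilde F_0$ is a computable rational number. Choosing first $N$ and $\eta$, and then $R$ and $D$, makes the error in (5) as small as required. ∎

## 6. Deciding Nonemptiness and Universality

We treat nonemptiness, since universality is dual. Here the two limit averages behave differently. We may add an unused Sup variable at the front of any prefix, as this does not change any value.

**QLAs with Upper Limit Averages.** An upper limit needs to be high only infinitely often. Different tuples of traces can therefore be served at different times.

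**Theorem 6.1.** *Consider a tail QLA $\mathbb A$ with run aggregator LimSupAvg. Then $\top_{\mathbb A}$ is rational, computable and attained. In particular, nonemptiness is decidable.*

*Proof.* Assume that the prefix starts with Sup. For a partition $\pi$ of the variables, let $v(\pi)$ be the top value of $\mathcal A$ on the tuples that are constant on each class. This is a maximum cycle mean, attained by an ultimately periodic tuple.

Each map $\sigma$ that sends every Inf variable to an earlier variable generates a partition $\pi_\sigma$. We show that $\top_{\mathbb A}=\min_\sigma v(\pi_\sigma)$. The upper bound holds because, in any language, the Inf variables can copy earlier traces according to $\sigma$.

For the lower bound, introduce one Skolem function for each Sup variable, taking the earlier Inf variables as arguments. An *instance* assigns arbitrary ground terms to the Inf variables and the resulting Skolem terms to the Sup variables. In an instance, the term of each Sup variable differs from all earlier terms. Its equality pattern $\pi$ therefore refines some $\pi_\sigma$, and so $v(\pi)\ge v(\pi_\sigma)$.

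Divide time into intervals, each so long that the preceding ones are asymptotically negligible. Assign infinitely many intervals to each of the countably many instances. We now define one trace per ground term. During an interval, the terms of its instance copy an optimal ultimately periodic tuple for their pattern $\pi$, at the same positions. All other traces are arbitrary there.

By Proposition 2.1(3), the running average of the instance at the ends of its intervals tends to $v(\pi)$. The language of all these traces attains the bound, with the Skolem functions supplying the witnesses. ∎

**QLAs with Lower Limit Averages.** Now all constraints must hold at the same times, and the classification matches the boolean one in [15].

**Theorem 6.2.** *Consider a prefix over $\{\mathsf{Inf},\mathsf{Sup}\}$. The $\ge$-nonemptiness of tail QLAs with this prefix and run aggregator LimInfAvg is decidable if and only if the prefix lies in $\mathsf{Sup}^*\mathsf{Inf}^*$.*

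*Proof.* For a prefix $\mathsf{Sup}^r\mathsf{Inf}^s$ with $r\ge1$, it is optimal to keep only the traces chosen by the Sup variables. Thus
$$\top_{\mathbb A}=\sup_{x_1,\dots,x_r}\ \min_{\sigma:\{1,\dots,s\}\to\{1,\dots,r\}}\mathcal A(x_1,\dots,x_r,x_{\sigma(1)},\dots,x_{\sigma(s)}).$$
For a minimum of finitely many deterministic LimInfAvg automata, the supremum is attained and computable [6].

Any other prefix has an Inf before a Sup. Take an instance of (U4), and let the two tracks $x,y$ carry tiles. Use weight $-1$ when two consecutive tiles of $x$ do not match, or when the current tile of $y$ does not fit above that of $x$. Otherwise use weight $0$. This automaton is tail.

A tiling of the plane gives a language of rows with value $0$. If there is no tiling, then by compactness some $n\times n$ square cannot be tiled. Suppose $\mathbb A(L)>-\varepsilon$. Choose successive witnesses $x_0,\dots,x_n\in L$, so that each consecutive pair has violations of upper density below $\varepsilon$. Every $n$ consecutive columns contain a violation. Hence $n\varepsilon\ge1/n$, and $\top_{\mathbb A}\le-1/n^2$. ∎

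This undecidability disappears under approximation for the prefixes that correspond to the classical Ackermann class $\exists^*\forall\exists^*$.

**Theorem 6.3.** *Consider a tail QLA $\mathbb A$ with run aggregator LimInfAvg and prefix $\mathsf{Sup}^r\,\mathsf{Inf}\,\mathsf{Sup}^s$. Then $\top_{\mathbb A}$ is approximable. It equals the supremum of $\mathbb A(L)$ over finite sets $L$ of ultimately periodic words.*

*Proof.* Apply Proposition 2.2, and then group letters into cells of length $N$. Replacing the weights by the cell costs $S(u)/N$ changes every value by at most $C/N$. So we may assume that the weight is a function $c$ of the current letters, with $|c|\le W$. Let $\Gamma$ be the alphabet of one track.

Let $v_D$ be the best value over nonempty languages $L'\subseteq\Gamma^D$, where $c$ is averaged over the $D$ positions. This number is computable by enumeration. Repeating each word of $L'$ forever shows that $v_D\le\top_{\mathbb A}$. With $\kappa=|\Gamma|^{r+1+s}/D$, we prove
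$$v_D\ge\top_{\mathbb A}-(3+5s)W\kappa .$$

Let $v<\top_{\mathbb A}$. Choose $L$ and $\bar a\in L^r$ such that every $x\in L$ has witnesses $\bar y\in L^s$ with $\mathcal A(\bar a,x,\bar y)>v$.

Fix a nonprincipal ultrafilter on $\mathbb N$. For a tuple of infinite words, let $\mathrm{law}(\cdot)$ be the limit of its prefix frequencies along this ultrafilter. These laws are compatible with taking marginals. The expectation of $c$ under $\mathrm{law}(\bar a,x,\bar y)$ is at least $\mathcal A(\bar a,x,\bar y)$.

By Lemma 5.9, choose $\bar a'\in(\Gamma^D)^r$ with frequency within $\kappa$ of $\mathrm{law}(\bar a)$. Define
$$L'=\{x'\in\Gamma^D:\ \|\mathrm{freq}(\bar a',x')-\mathrm{law}(\bar a,x)\|\le2\kappa\text{ for some }x\in L\}.$$
This set contains every component of $\bar a'$. By Lemma 5.9, it contains a representative of every $x\in L$.

Let $x'\in L'$ represent $x$, and let $\bar y$ be witnesses for $x$. Lemma 5.9 gives $\bar y'$ such that $\mathrm{freq}(\bar a',x',\bar y')$ is within $3\kappa$ of $\mathrm{law}(\bar a,x,\bar y)$. The average cost of this tuple is at least $v-3W\kappa$.

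The words $y_i'$ need not lie in $L'$, so we repair them. Take a representative $y_i''\in L'$ of $y_i$. The frequencies of $(\bar a',y_i')$ and $(\bar a',y_i'')$ are within $5\kappa$ of each other. Permute the letters of $y_i''$ among positions that carry the same letter of $\bar a'$. This keeps it in $L'$, and can make it differ from $y_i'$ in at most $5\kappa D/2$ positions.

Replacing each $y_i'$ by $y_i''$ lowers the average cost by at most $5sW\kappa$ in total. Hence $v_D\ge v-(3+5s)W\kappa$, as required. ∎

## 7. Conclusion

Limit-average hyperproperties admit exact evaluation at every alternation depth when the automaton is tail, the generators are ergodic, and expectations are outermost. Each condition is necessary in the sense of Section 5.2. For approximation, the tail condition alone suffices. We also obtained a complete prefix classification of $\ge$-nonemptiness, and hence of $>$-universality, for tail automata.

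The main remaining question is whether $\top_{\mathbb A}$ is approximable for tail LimInfAvg automata with every prefix. The first open cases are Inf Inf Sup and Inf Sup Inf. There a witness must be compatible with all other traces, so its own frequencies no longer describe it.
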